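\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{loj}{\L ojasiewicz inequality}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\SO}{\mathrm{SO}}

\begin{document}
\title{\bf A short proof of no infinite spin for total collisions
in the spatial $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pinzari and Zgliczy\'nski proved that a non-collinear total collision in the
spatial $N$-body problem has no infinite spin when its limiting shape is an
isolated central configuration. Wang and Yu have since removed both hypotheses.
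We give a short proof of the unconditional statement. In self-similar variables
the motion obeys a second order gradient equation with constant negative
friction. The Lagrange--Jacobi identity bounds its energy, and one integration
by parts on unit time intervals allows us to apply the \L ojasiewicz inequality.
We need no reduction of rotations, McGehee coordinates, center manifold or
modified Lyapunov function, and we do not assume the asymptotic results of
Sundman and Chazy.
\end{abstract}

\section{Introduction}

Let $N=n+1\ge2$ points $q_1,\dots,q_{n+1}\in\R^3$, with masses $m_i>0$, move
according to Newton's equations
\begin{equation}\label{newton}
m_i\ddot q_i=\frac{\partial V}{\partial q_i}(q),\qquad
V(q)=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|},
\end{equation}
outside the set $\Delta$ where two of them coincide. Write $B$ for their center
of mass, $q-B$ for $(q_1-B,\dots,q_{n+1}-B)$, and
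\[
\langle q,p\rangle=\sum_i m_i\,q_i\cdot p_i,\qquad \|q\|^2=\langle q,q\rangle .
\]
A solution defined on $[0,T)$, with $T<\infty$, is a \emph{total collision
solution} if $q(t)-B(t)\to0$ as $t\to T^-$. A configuration $q\notin\Delta$ is
\emph{central} if $\partial V/\partial q_i=-\lambda m_i(q_i-B)$ for all $i$ and
some $\lambda\in\R$. The \emph{normalized configuration} is
\[
\widehat q=\frac{q-B}{\|q-B\|},
\]
and its class $[\widehat q\,]$ modulo $\SO(3)$ is the \emph{shape}.

Chazy \cite{Chazy} showed that, at a total collision, all accumulation points of
$\widehat q(t)$ are central. Since rotations preserve central configurations,
$\widehat q(t)$ might keep turning even when its shape has a limit. Whether this
can happen is the \emph{infinite spin problem}, raised in Wintner's book
\cite{Wintner}.

Moeckel and Montgomery \cite{MM} excluded infinite spin in the plane, provided
that the limiting shape is isolated among the central ones. Their result was
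carried over to planar partial collisions in \cite{GSZ,WY1}. Pinzari and
Zgliczy\'nski \cite{PZ} treated total collisions in space, under isolation and a
non-collinearity condition, and Yu and Zhao \cite{YZ} gave another approach,
valid also in higher dimension. Finally, Wang and Yu \cite{WY2} proved that
$\widehat q(t)$ converges with no additional hypothesis. The purpose of this
paper is a simpler proof of the following statement, whose detailed form is
Theorem~\ref{main}.

\begin{theoremA}
Along every total collision solution, the curve $\widehat q(t)$ has finite length
and tends to a single central configuration $q_\star$ as $t\to T^-$. In
particular, if the shape tends to $[q_0]$, then $q_\star$ is a rotated copy of
$q_0$, and any three Euler angles which serve as coordinates for the orientation
near $q_\star$ converge.
\end{theoremA}

Neither isolation nor non-collinearity is assumed. The precise formulation of
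the main theorem of \cite{PZ}, namely \cite[Theorem~1]{PZ}, is deduced in
Appendix~\ref{sec:euler}.

To explain what is gained, we outline the earlier arguments. The proofs in
\cite{MM,PZ,YZ} divide out the rotations, perform McGehee's blow-up, and apply
the \L ojasiewicz gradient inequality to the flow on a center manifold. The proof
in \cite{WY2}, which is the closest to ours, dispenses with the quotient and with
the center manifold. It also covers partial collisions and parabolic motions,
which we do not discuss. When restricted to total collisions, it has four stages:
\begin{enumerate}
\item Sundman's asymptotic estimates are quoted, to keep $\widehat q$ away from
$\Delta$.
\item McGehee coordinates give a covariant equation on the unit sphere, with a
time-dependent friction coefficient.
\item The friction is shown to have a non-zero limit, the velocity to tend to
zero, and the limit set to consist of equilibria.
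\item The \L ojasiewicz inequality is applied to the modified energy of Haraux
and Jendoubi \cite{HJ}, which contains a small cross term between velocity and
gradient.
\end{enumerate}

Here we divide the configuration by $(T-t)^{2/3}$ instead of dividing it by its
size. The result is a single autonomous equation in a Euclidean space,
\[
z''=\tfrac13z'+\nabla W(z),
\]
where $W$ has compact sublevel sets. We estimate only one quantity, the $L^2$
norm $\delta_k$ of $z'$ on the interval $[k,k+1]$. Convexity of the moment of
inertia bounds the energy of this equation, so $\sum\delta_k^2<\infty$. This fact
alone confines $z$ to a compact set, and replaces the first and third stages.
Averaging the equation over $[k,k+1]$ gives $\|\nabla W(z(k))\|=O(\delta_k)$,
which replaces the modified energy. The \L ojasiewicz inequality then improves
$\sum\delta_k^2<\infty$ to $\sum\delta_k<\infty$. It is the only non-elementary
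result that we use.

Several ingredients are borrowed. The change of variables is classical; see
\cite{Wintner} and \cite[\S6.3]{HS}. The \L ojasiewicz inequality was brought to
this problem in \cite{MM}, and its use without reducing rotations, near a whole
compact set, is due to \cite{WY2}. Applying it to second order equations, with
estimates on time intervals of fixed length, goes back to Simon \cite{Simon}. The
final summation is standard in the study of descent algorithms; compare
\cite{AMA}.

\section{Reduction of translations}\label{sec:trans}

The center of mass moves uniformly, so after a Galilean change we may take
$B\equiv0$. We work in the Euclidean space
\[
X=\Big\{q:\ \sum_i m_iq_i=0\Big\},\qquad \Omega=X\setminus\Delta,
\]
and take gradients with respect to $\langle\cdot,\cdot\rangle$. Equations
\eqref{newton} read $\ddot q=\nabla V(q)$, and
$h=\frac12\|\dot q\|^2-V(q)$ is constant.

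From now on $q:[0,T)\to\Omega$ is a fixed total collision solution, so that
$q(t)\to0$. Since $V$ is homogeneous of degree $-1$, the moment of inertia
$I=\|q\|^2$ satisfies the Lagrange--Jacobi identity
\[
\ddot I=2\|\dot q\|^2-2V(q)=2V(q)+4h .
\]
As $V(q(t))\to+\infty$, the function $I$ is convex near $T$. Its tangent lines
lie below its graph, and $I(t)\to0$. Hence
\begin{equation}\label{tangent}
I(t)+(T-t)\dot I(t)\le0\qquad\text{for $t$ close to $T$.}
\end{equation}

\section{Self-similar blow-up}\label{sec:blowup}

Define a curve $z(\tau)\in\Omega$ by
\begin{equation}\label{scaling}
q(t)=(T-t)^{2/3}z(\tau),\qquad \tau=-\log(T-t).
\end{equation}
With a prime for $d/d\tau$, we have
\[
\dot q=(T-t)^{-1/3}\big(z'-\tfrac23z\big),\qquad
\ddot q=(T-t)^{-4/3}\big(z''-\tfrac13z'-\tfrac29z\big).
\]
Since $\nabla V(q)=(T-t)^{-4/3}\nabla V(z)$, Newton's equations become
\begin{equation}\label{ode}
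z''=\tfrac13z'+\nabla W(z),\qquad W(z):=V(z)+\tfrac19\|z\|^2 .
\end{equation}
The function $W$ is real analytic on $\Omega$, and its critical points are
central configurations. It tends to $+\infty$ both at $\Delta$ and at infinity,
so its sublevel sets are compact subsets of $\Omega$. The energy of \eqref{ode}
satisfies
\begin{equation}\label{energy}
E:=\tfrac12\|z'\|^2-W(z),\qquad E'=\tfrac13\|z'\|^2 .
\end{equation}

\begin{lemma}\label{lem:energy}
$E(\tau)$ has a finite limit as $\tau\to+\infty$.
\end{lemma}

\begin{proof}
Divided by $(T-t)^{4/3}$, inequality \eqref{tangent} reads
$\|z\|^2+2\langle z,z'-\frac23z\rangle\le0$, that is,
$\langle z,z'\rangle\le\frac16\|z\|^2$. Therefore, for large $\tau$,
\[
he^{-2\tau/3}=\tfrac12\big\|z'-\tfrac23z\big\|^2-V(z)
=E+\tfrac13\|z\|^2-\tfrac23\langle z,z'\rangle\ \ge\ E .
\]
So $E$ is bounded above. By \eqref{energy} it is non-decreasing.
\end{proof}

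\section{Main result}\label{sec:main}

\begin{theorem}\label{main}
The curve $z$ has finite length and converges to a central configuration
$z_\star\in\Omega$. Consequently $\widehat q=z/\|z\|$ has finite length and
converges to the central configuration $q_\star=z_\star/\|z_\star\|$.
\end{theorem}

Let $c:=-\lim E$. For integers $k\ge-\log T$, put
\[
\delta_k:=\Big(\int_k^{k+1}\|z'\|^2\,d\tau\Big)^{1/2},\qquad
r_k:=\sum_{j\ge k}\delta_j^2 .
\]
Integrating \eqref{energy} over $[k,+\infty)$ gives
\begin{equation}\label{tail}
\tfrac13r_k=-c-E(k)\le W(z(k))-c .
\end{equation}
In particular $r_k$ is finite and $\delta_k\to0$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{length}
\int_k^{k+1}\|z'\|\,d\tau\le\delta_k .
\end{equation}
Our task is thus to show that $\sum\delta_k<\infty$. This rests on the next
lemma, proved in Section~\ref{sec:proof}.

\begin{lemma}\label{lem:key}
There are a compact set $\mathcal K\subset\Omega$ and constants
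$\beta\in(0,1)$, $K_1,K_2>0$ such that, for all large $k$,
\[
z(k)\in\mathcal K,\qquad
r_k^{\beta}\le K_1\|\nabla W(z(k))\|,\qquad
\|\nabla W(z(k))\|\le K_2\,\delta_k .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k$ be large, so that $r_k^\beta\le K_1K_2\,\delta_k$. If $r_k>0$, the
concavity of $r\mapsto r^{1-\beta}$ and the identity $r_k-r_{k+1}=\delta_k^2$
give
\[
r_k^{1-\beta}-r_{k+1}^{1-\beta}\ \ge\ (1-\beta)\,r_k^{-\beta}\delta_k^2
\ \ge\ \frac{1-\beta}{K_1K_2}\,\delta_k .
\]
If $r_k=0$, the first and last expressions both vanish. The left hand side
telescopes, so $\sum\delta_k<\infty$. By \eqref{length}, $z$ has finite length,
and hence a limit $z_\star$.

Letting $k\to\infty$ in Lemma~\ref{lem:key}, we get
$z_\star\in\mathcal K\subset\Omega$ and $\nabla W(z_\star)=0$. Thus $z_\star$ is
central. As $0\notin\Omega$, the norm $\|z\|$ is bounded away from zero, and
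$\|\widehat q\,'\|\le\|z'\|/\|z\|$ is integrable.
\end{proof}

Theorem~A follows, because coordinates defined near $q_\star$ are continuous
there.

\begin{remark}
Theorem~\ref{main} contains Chazy's theorem and the Sundman asymptotics
$\|q(t)\|\sim\|z_\star\|(T-t)^{2/3}$. Its proof uses neither these results nor
the vanishing of the angular momentum, and applies word for word in $\R^d$.
\end{remark}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:proof}

We use the following theorem \cite{Loj}, which is trivial when
$\nabla f(p)\ne0$.

\begin{loj}
Let $f$ be real analytic near a point $p$ of a finite-dimensional Euclidean
space. There are $\beta\in(0,1)$ and $C>0$ such that
$|f-f(p)|^\beta\le C\|\nabla f\|$ on a neighborhood of $p$.
\end{loj}

\paragraph{Confinement.}
By the mean value theorem for integrals, there is $\tau_k\in[k,k+1]$ with
$\|z'(\tau_k)\|=\delta_k$. Then
\[
W(z(\tau_k))=\tfrac12\delta_k^2-E(\tau_k)\longrightarrow c .
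\]
The sublevel sets of $W$ are compact. Hence $L:=\{W=c\}$ is compact and
non-empty, and $\operatorname{dist}(z(\tau_k),L)\to0$. By \eqref{length}, the arc
$z([k,k+1])$ lies within $\delta_k$ of $z(\tau_k)$. Therefore
$\operatorname{dist}(z(\tau),L)\to0$ as $\tau\to+\infty$.

Cover $L$ by finitely many open balls, centered on $L$ and with closures in
$\Omega$, on each of which $|W-c|\le1$ and the \L ojasiewicz inequality for $W$
holds. Let $\mathcal K\subset\Omega$ be the closure of their union. Taking the
largest of the exponents and of the constants, we have on $\mathcal K$
\begin{equation}\label{uniform}
|W-c|^\beta\le C\|\nabla W\|,\qquad \|D^2W\|\le M
\end{equation}
for some $\beta\in(0,1)$ and $C,M>0$. Since $\mathcal K$ is a neighborhood of
$L$, it contains $z([k,k+1])$ for all large $k$. For these $k$, \eqref{tail} and
\eqref{uniform} give
\[
(r_k/3)^\beta\le C\|\nabla W(z(k))\| .
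\]
This proves the first two assertions, with $K_1=3^\beta C$.

\paragraph{Averaging.}
Fix such a $k$, and let $g(\tau):=\nabla W(z(\tau))$. On $[k,k+1]$ we have
$\|g'\|\le M\|z'\|$, so by \eqref{length}
\[
\|g(\tau)-g(k)\|\le M\delta_k .
\]
On this interval the weight $\chi(\tau):=6(\tau-k)(k+1-\tau)$ is non-negative,
has integral $1$, vanishes at the endpoints, and satisfies
$|\chi'+\frac13\chi|\le7$. Multiply \eqref{ode} by $\chi$ and integrate by parts:
\[
\int_k^{k+1}\chi\,g\,d\tau
=\int_k^{k+1}\chi\,\big(z''-\tfrac13z'\big)\,d\tau
=-\int_k^{k+1}\big(\chi'+\tfrac13\chi\big)\,z'\,d\tau .
\]
The first integral differs from $g(k)$ by at most $M\delta_k$, and the last one
has norm at most $7\delta_k$. Hence $\|g(k)\|\le(M+7)\delta_k$, which is the
third assertion. \qed

\appendix
\section{Euler angles}\label{sec:euler}

This appendix only translates Theorem~\ref{main} into the coordinates of
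\cite{PZ}. Let $n\ge2$, and consider the Jacobi vectors
\[
x_i=\frac{m_1q_1+\dots+m_iq_i}{m_1+\dots+m_i}-q_{i+1},\qquad i=1,\dots,n,
\]
which are linear coordinates on $X$. We single out two of them, labeled
$x_{n-1}$ and $x_n$. On the open cone
$\mathcal O=\{q\in\Omega:\ x_{n-1}\times x_n\ne0\}$, define the moving frame
$F=(f_1,f_2,f_3)\in\SO(3)$ and the shape coordinates
$\sigma=(\sigma_1,\dots,\sigma_{n-1})$ by
\[
f_3=\frac{x_n}{|x_n|},\qquad
f_1=\frac{x_n\times x_{n-1}}{|x_n\times x_{n-1}|},\qquad
f_2=f_3\times f_1,\qquad
\sigma_i=\frac{F^{-1}x_i}{|x_n|}.
\]
Then $\sigma$ takes values in
$\Sigma=\{\sigma_{n-1,1}=0,\ \sigma_{n-1,2}<0\}$. The Euler angles are given by
$F=\mathcal R_3(\varphi)\mathcal R_1(\theta)\mathcal R_3(\psi)$, with
$\theta\in[0,\pi]$, where $\mathcal R_j$ denotes rotation about the $j$-th fixed
axis $e_j$.

\begin{corollary}\label{cor:angles}
If $q_\star\in\mathcal O$, then $F(t)$ and $\sigma(t)$ have finite length near
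$T$, and converge. The angle $\theta$ has a limit $\theta_\star$. If
$0<\theta_\star<\pi$, then $\varphi$ and $\psi$ converge. If $\theta_\star=0$,
then $\varphi+\psi$ converges, and if $\theta_\star=\pi$, then $\varphi-\psi$
converges.
\end{corollary}

\begin{proof}
$F$ and $\sigma$ are smooth on $\mathcal O$ and invariant under dilations. They
are thus Lipschitz functions of $\widehat q$ near $q_\star$, and
Theorem~\ref{main} gives the first claim. The others follow from the identities
\begin{gather*}
\cos\theta=F_{33},\qquad
e^{i\varphi}\sin\theta=-F_{23}+iF_{13},\qquad
e^{i\psi}\sin\theta=F_{32}+iF_{31},\\
(1\pm\cos\theta)\,e^{i(\varphi\pm\psi)}=F_{11}\pm F_{22}+i(F_{21}\mp F_{12}).
\end{gather*}
A continuous angle which converges modulo $2\pi$ also has a convergent real lift.
\end{proof}

We now recall the setting of \cite[Theorem~1]{PZ}. At zero angular momentum, with
$\varrho=\|q\|$, the time change $dt=\varrho^{3/2}ds$ and rescaled momenta
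$(R,S)$, Newton's equations modulo rotations take the form
\begin{equation}\label{reduced}
\begin{aligned}
\frac{d\varrho}{ds}&=\varrho R, &
\frac{dR}{ds}&=\tfrac12R^2+2\mathcal T-\mathcal V,\\
\frac{d\sigma}{ds}&=\partial_S\mathcal T,\qquad &
\frac{dS}{ds}&=-\partial_\sigma(\mathcal T-\mathcal V)-\tfrac12RS .
\end{aligned}
\end{equation}
Here $\mathcal V(\sigma)=V(\widehat q\,)$, and
$\mathcal T=\frac12S\cdot A(\sigma)S$ is the kinetic energy of the shape, so that
$A(\sigma)$ is smooth and positive definite. The orientation is described by a
triple $w=(u,v,\alpha)$, obtained by regularizing
$(\sin\theta\cos\psi,\ \sin\theta\sin\psi,\ \varphi+\psi)$. It solves an equation
of the form
\begin{equation}\label{weq}
\frac{dw}{ds}=G(\sigma,u,v)\,S,
\end{equation}
where the matrix $G$ is continuous on $\Sigma\times\{u^2+v^2\le1\}$.

The theorem in question asserts that $w$ converges along every orbit of
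\eqref{reduced} which tends to an isolated collision equilibrium
$(\varrho,R,S,\sigma)=(0,R_\star,0,\sigma_\star)$, with $R_\star<0$, while
$1/\sigma_{n-1,2}$ and $\sigma_{n-1,3}/\sigma_{n-1,2}$ stay bounded. These bounds
ensure that $\sigma_\star\in\Sigma$. It is therefore contained in the following
statement.

\begin{corollary}\label{cor:PZ}
Suppose that an orbit of \eqref{reduced} tends, as $s\to+\infty$, to an
equilibrium $(0,R_\star,0,\sigma_\star)$ with $R_\star<0$ and
$\sigma_\star\in\Sigma$, isolated or not. Then every solution $w$ of \eqref{weq}
along this orbit has a finite limit.
\end{corollary}

\begin{proof}
The equations for $R,S,\sigma,w$ do not involve $\varrho$. We may therefore take
$\varrho=\exp\int_0^sR$, even if the given orbit lies in $\{\varrho=0\}$. This
function is positive and decays exponentially, so $t=\int_0^s\varrho^{3/2}$ has a
finite limit $T$. The orbit is thus the reduction of a total collision solution.

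Up to rotation and dilation, the Jacobi vectors of its limit $q_\star$ are
$(\sigma_\star,e_3)$. Hence $q_\star\in\mathcal O$, and $|d\sigma/ds|$ is
integrable by Corollary~\ref{cor:angles}. For large $s$, both $G$ and
$A(\sigma)^{-1}$ are bounded. So
\[
\frac{dw}{ds}=G(\sigma,u,v)\,A(\sigma)^{-1}\frac{d\sigma}{ds}
\]
is integrable as well.
\end{proof}

\begin{remark}
The non-collinearity condition of \cite{PZ} includes a bound
$|x_n|^2\le K|x_{n-1}\times x_n|$, which gives $q_\star\in\mathcal O$ whenever
$x_n(q_\star)\ne0$. If $x_n(q_\star)=0$, or if $\theta_\star\in\{0,\pi\}$, the
chosen angles are not coordinates at $q_\star$, and we do not claim that each of
them converges. Neither does \cite[Theorem~1]{PZ}: it excludes the first case,
since $\sigma_\star$ is finite, and in the second it concerns $w$ only. For a
non-collinear $q_\star$, both cases are avoided by choosing the two Jacobi
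vectors and the axis $e_3$ suitably. The convergence of $\widehat q(t)$ holds in
all cases.
\end{remark}

\end{document}
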